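\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dP}{\mathbb P}
\newcommand{\dE}{\mathbb E}
\newcommand{\dR}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bK}{\mathbf K}
\newcommand{\Td}{\mathbb T_d}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ch}{\mathcal C_\circ^h}
\newcommand{\Eh}{E^{\geq h}}
\newcommand{\ent}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
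\newcommand{\trel}{t_{\mathrm{rel}}}

\title{The Gaussian giant is a decorated expander: isoperimetry, mixing and cutoff for level-sets of the free field on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Consider the zero-average Gaussian Free Field on a $d$-regular expander with $n$ vertices in which every ball of radius $\alpha\log n$ contains at most one cycle. Examples are random regular graphs and the Ramanujan graphs of Lubotzky, Phillips and Sarnak. We prove that at every supercritical level, the giant component of the level-set satisfies a linear isoperimetric inequality for all connected sets above the scale $\log n$. This settles the two conjectures of Conchon-Kerjan \cite{CK}. The kernel of the giant is an expander, as he conjectured for random regular graphs, and this holds on all the graphs above. The second largest component has size $\Theta(\log n)$ on all these graphs, contrary to his second conjecture.

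We then determine how the random walk mixes on the giant. From the worst vertex it needs $\Theta(\log^2n)$ steps. On a random regular graph, from a typical vertex, it has a cutoff at time $\ent^{-1}\log n$, where $\ent$ is the entropy of the walk on the infinite level-set cluster of the regular tree. The cutoff follows from a deterministic criterion, valid for any locally convergent sequence of graphs whose small sets are sparse and whose large sets expand.

\medskip
\noindent\textbf{Keywords:} Gaussian free field, percolation, expanders, mixing time, cutoff.\\
\textbf{MSC2020 subject classifications:} 60K35, 60G15, 60J10, 05C48, 05C80.

\section{Introduction}

\subsection{Overview}

The level-sets of the Gaussian Free Field (GFF) form a percolation model with strong correlations. On the $d$-regular tree $\Td$ this model has a critical level $h_\star\in(0,\infty)$ \cite{Sz,AC1}. Ab\"acherli and \v Cern\'y \cite{AC2} showed that the same level governs the zero-average GFF on regular expanders with few short cycles. Conchon-Kerjan \cite{CK} then proved that on a random regular graph, the level-set above any $h<h_\star$ has a unique giant component. He found its size, local limit and typical distances, and showed that the second largest component and the diameter are of order $\log n$. \v Cern\'y \cite{Ce} obtained the size and uniqueness of the giant on the deterministic graphs of \cite{AC2}.

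These results agree with the Erd\H{o}s--R\'enyi picture, but they leave out its main structural feature. The Erd\H{o}s--R\'enyi giant is an expander decorated with paths and trees of at most logarithmic size \cite{BKW,DLP}. For this reason the random walk on it mixes in time $\Theta(\log^2n)$ \cite{BKW,FR2}, and has a cutoff at a time of order $\log n$ from a typical vertex \cite{BLPS}. It was conjectured in \cite[Section 1.4]{CK} that the kernel of the Gaussian giant is an expander as well. A second conjecture there states that the deterministic conditions of \cite{AC2} do not force the second largest component to be logarithmic.

In this paper we prove the first conjecture, disprove the second, and find both mixing times. None of our arguments uses the randomness of the graph.

\subsection{Setting}

\noindent\textbf{The graphs.} Fix $d\geq3$. Let $(\cG_n)$ be a sequence of simple $d$-regular graphs, where $\cG_n$ has vertex set $V_n$ of size $n\to\infty$. Let $P$ be the transition matrix of the simple random walk (SRW) on $\cG_n$, and $L:=I-P$. We assume throughout that for some $\gamma,\alpha\in(0,1)$ and all large $n$:
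\begin{enumerate}[label=(\Roman*)]
\item\label{I} the second smallest eigenvalue of $L$ is at least $\gamma$;
\item\label{II} every ball of radius $\alpha\log n$ contains at most one cycle.
\end{enumerate}
These are the conditions of \cite{AC2,Ce}. They hold for instance for the graphs of \cite{LPS}. For the cutoff, and only there, we also need small sets to be sparse:
\begin{enumerate}[label=(\Roman*),start=3]
\item\label{III} for every $\eps>0$ there is $\delta>0$ such that, for large $n$, every set $S$ of at most $\delta n$ vertices spans at most $(1+\eps)|S|$ edges.
\end{enumerate}
With high probability (w.h.p.), a uniform random $d$-regular graph satisfies \ref{I} and \ref{II} \cite[Proposition 2.1]{CK}, and also \ref{III} for each fixed $\eps$ \cite[Theorem 4.16]{HLW}. Passing to subsequences along which these hold almost surely, we see that all our results apply to it.

\medskip
\noindent\textbf{The fields.} Let $J$ be the orthogonal projection on the constant functions. The \textbf{zero-average GFF} $\psi$ on $\cG_n$ is the centred Gaussian field whose covariance $\Gamma$ vanishes on constants and equals $L^{-1}$ on their orthogonal complement. Set $\Eh:=\{x:\psi(x)\geq h\}$, and let $\cC_1,\cC_2$ be the largest and second largest components of $\Eh$. The GFF $\varphi$ on $\Td$ is the centred Gaussian field whose covariance $g$ is the Green function of the SRW. Let $\Ch$ be the component of the root $\circ$ in $\{\varphi\geq h\}$, and $\eta(h):=\dP(|\Ch|=\infty)$. Then $h_\star=\sup\{h:\eta(h)>0\}$.

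\medskip
\noindent\textbf{Random walks.} On a finite connected graph $H$, the \textbf{lazy walk} stays put with probability $1/2$ and otherwise makes a SRW step. Denote by $Q$ its transition matrix and by $\pi$ its invariant law, and set
\[
\mathsf d_x(t):=\|Q^{\lfloor t\rfloor}(x,\cdot)-\pi\|_{\mathrm{TV}}.
\]
The mixing time $\tmix(H)$ is the first $t$ with $\max_x\mathsf d_x(t)\leq1/4$. The relaxation time $\trel(H)$ is the inverse of the spectral gap of $Q$. A sequence $(H_n)$ has a \textbf{cutoff from a typical vertex at time $t_n$} if for every $\eps\in(0,1)$,
\[
\sum_x\pi(x)\,\mathsf d_x((1-\eps)t_n)\longrightarrow1\qquad\text{and}\qquad\sum_x\pi(x)\,\mathsf d_x((1+\eps)t_n)\longrightarrow0 .
\]

\subsection{Results}

We fix $h<h_\star$. Constants may depend on $d,h,\gamma,\alpha$. We write $e(S,S')$ for the number of edges between two disjoint sets.

\begin{theorem}[\textbf{Isoperimetry of the giant}]\label{thm:iso}
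There exists $K_0>0$, and for every $\delta>0$ there exists $c>0$, such that w.h.p.\ $|\cC_2|\leq K_0\log n$ and
\begin{equation}\label{eq:iso}
e(S,\cC_1\setminus S)\geq c|S|\quad\text{for all connected $S\subseteq\cC_1$ with $|S|\geq K_0\log n$ and $|\cC_1\setminus S|\geq\delta n$.}
\end{equation}
\end{theorem}

The \textbf{2-core} of $\cC_1$ is its largest subgraph of minimal degree at least $2$. The \textbf{kernel} $\bK$ is the multigraph on the vertices of degree at least $3$ in the 2-core, with one edge for each path of the 2-core that joins two such vertices through vertices of degree $2$.

\begin{theorem}[\textbf{Global structure and worst-case mixing}]\label{thm:struct}
There exists $c>0$ such that the following hold w.h.p.
\begin{enumerate}[label=(\roman*)]
\item The kernel is an expander: $|\bK|\geq cn$, and every $S\subseteq\bK$ with $|S|\leq|\bK|/2$ is joined to $\bK\setminus S$ by at least $c|S|$ edges of $\bK$.
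\item The size of $\cC_2$ and the diameter of $\cC_1$ lie between $c\log n$ and $c^{-1}\log n$.
\item The times $\trel(\cC_1)$ and $\tmix(\cC_1)$ lie between $c\log^2n$ and $c^{-1}\log^2n$.
\end{enumerate}
\end{theorem}

As $\trel$ and $\tmix$ have the same order, there is no cutoff from the worst vertex. A typical starting point behaves differently.

\begin{theorem}[\textbf{Cutoff on the giant}]\label{thm:cutoffgff}
There exists $\ent=\ent(d,h)\in(0,\infty)$ such that the lazy walk $(X_t)$ on $\Ch$ satisfies $-t^{-1}\log Q^t(\circ,X_t)\to\ent$ a.s.\ on $\{|\Ch|=\infty\}$. If \ref{III} holds, in particular on a random regular graph, then $\cC_1$ has a cutoff from a typical vertex at time $\ent^{-1}\log n$, the two limits holding in probability.
\end{theorem}

We deduce this from a criterion in which the field plays no role.

\begin{theorem}[\textbf{A deterministic criterion for cutoff}]\label{thm:criterion}
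Let $H_n$ be finite connected simple graphs with $m_n\to\infty$ edges, and let $o_n$ be a vertex of $H_n$ with law $\pi$. Suppose that:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} for every $\eps>0$ there is $\delta>0$ such that, for large $n$, every set $F$ of at most $\delta m_n$ edges has at least $|F|/(1+\eps)$ endpoints;
\item\label{B} for every $\delta>0$ there is $c>0$ such that, for large $n$, $e(S,S^c)\geq cm_n$ whenever $\delta\leq\pi(S)\leq1-\delta$;
\item\label{C} $(H_n,o_n)$ converges in law for the local topology to a rooted graph $(\cT,o)$, and the variables $\log\deg(o_n)$ are uniformly integrable.
\end{enumerate}
Then for the lazy walk on $\cT$, $-t^{-1}\log Q^t(o,X_t)$ converges a.s.\ to a constant $\ent\in(0,\infty)$, and $(H_n)$ has a cutoff from a typical vertex at time $\ent^{-1}\log m_n$.
\end{theorem}

\subsection{Discussion and open questions}

\noindent\textbf{The two conjectures.} The obstacle to the kernel conjecture identified in \cite{CK} is that revealing $\psi$ on a positive fraction of the graph biases it elsewhere. We avoid this by exploring only sets of size at most $\delta n$, and by treating larger sets with a separate argument. The second conjecture was suggested by the expanders of Krivelevich, Lubetzky and Sudakov \cite{KLS}, on which Bernoulli percolation has a second component of polynomial size. In their construction the girth is an arbitrary fixed number, and the expansion constant depends on it. It therefore does not give a sequence satisfying both \ref{I} and \ref{II}.

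\medskip
\noindent\textbf{Bernoulli percolation and the metric graph.} The expansion of Bernoulli giants is studied in \cite{BKW,FR2,DLP,DK,DKKM}. On infinite transitive graphs, tail bounds for finite supercritical clusters are proved in \cite{HH,DERST}, and the passage from such bounds to isoperimetry goes back to \cite{Pe}. These works use the independence of the edges. Goswami and Pal \cite{GP1,GP2} treat the zero-average GFF on finite metric graphs. That is a different percolation model, with critical level $0$.

\medskip
\noindent\textbf{Cutoff at the entropic time.} Cutoff is known on random regular graphs \cite{LS}, on the Erd\H{o}s--R\'enyi giant and configuration models \cite{BLPS}, and on random lifts \cite{CK2}. Each of these proofs generates the graph along the trajectory of the walk. The deterministic results that we know of require an optimal spectral bound, as for Ramanujan graphs \cite{LuP,He,Oz}, or a spectral condition on coverings of a fixed graph \cite{BL}. Theorem~\ref{thm:criterion} allows an arbitrary irregular local limit and needs no spectral gap.

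The Erd\H{o}s--R\'enyi giant satisfies \ref{A}--\ref{C} (see \cite{BKW,DLP} for \ref{B}). So the criterion contains the cutoff of \cite{BLPS} for the lazy walk on that graph, though not their bound on the window. It also applies to every locally convergent sequence of expanders of linear size inside random regular graphs, however they are selected.

\medskip
\noindent\textbf{Open questions.} We do not obtain the width of the cutoff window, which should be $\sqrt{\log n}$, nor the constants in Theorem~\ref{thm:struct}. We do not know whether \ref{III} can be removed from Theorem~\ref{thm:cutoffgff}.

\subsection{Proof outline}

\noindent\textbf{Small sets.} The main estimate is Proposition~\ref{prop:main}. It says that a vertex lies in a connected subset of $\Eh$ of size $k\leq\delta n$ with few neighbours in $\Eh$ with probability at most $e^{-ck}$. Such a set $T$ can be much larger than the girth and full of cycles, so it cannot be coupled with a subtree of $\Td$.

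We use the spectral gap instead. From a positive fraction of the boundary of $T$, the SRW escapes to a region where the values of the field on $T$ have little influence. A cluster started at such a boundary vertex grows as in $\Td$ for many generations. To exploit this, we explore $T$ while postponing the examination of a small random fraction of the vertices. This is a form of the sprinkling of Grimmett and Marstrand \cite{GM} that does not disturb the Gaussian conditional laws. If the exploration ends with $T$, then the postponed vertices had a total expected offspring of at least $2k$, and produced at most $k$. This is exponentially unlikely.

\medskip
\noindent\textbf{Large sets.} For sets of linear size we use the sprinkling argument of Alon, Benjamini and Stacey \cite{ABS}, after splitting off a white noise from $\psi$ as in \cite{Ce}.

\medskip
\noindent\textbf{Cutoff.} The issue is to show that the entropy of the walk keeps growing at rate $\ent$ long after the walk has seen cycles. Fix the starting point $x$. Before mixing, the walk uses a small set of edges. By \ref{A}, almost all of these edges can be oriented so that each vertex has at most one outgoing arrow. The arrows play the role of the direction back to the root in a tree. Given $x$ and $X_{t+T}$, they locate $X_t$ among $O(T)$ candidates, and this forces a gain of entropy close to $\ent T$. The idea is a finite version of Kaimanovich's ray criterion \cite{Ka}. The entropy of a local limit was used to study expanders by Salez \cite{Sa}.

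\subsection{Plan of the rest of the paper}

Section~\ref{sec:basic} collects preliminary facts, whose proofs are in the Appendix. Section~\ref{sec:explo} contains the exploration. We prove Theorem~\ref{thm:iso} in Section~\ref{sec:iso} and Theorem~\ref{thm:struct} in Section~\ref{sec:prop}. Section~\ref{sec:cutoff} proves Theorem~\ref{thm:criterion}, independently of the previous sections, and then Theorem~\ref{thm:cutoffgff}.

\subsection{Further definitions}

For a set of vertices $S$, we write $e(S)$ for the number of edges it spans, $\partial S$ for the set of vertices outside $S$ with a neighbour in $S$, and $\overline S:=S\cup\partial S$. The set of vertices within distance $R$ of $S$ is $B(S,R)$. A vertex $y$ is \textbf{$R$-tree-like} if $B(y,R)$ spans a tree. We write $u_S$ for the restriction of a vector to $S$, and $\Sigma_S$ for the corresponding principal submatrix of a matrix. The symbol $\|\cdot\|$ is the Euclidean or operator norm. Under $\bP_y$, $(X_t)$ is a random walk started at $y$. It is the SRW on $\cG_n$ in Section~\ref{sec:explo}, and the lazy walk in Section~\ref{sec:cutoff}.

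\section{Basic properties}\label{sec:basic}

\subsection{The graphs}

Let $\rho:=1-\gamma/2$.

\begin{lemma}\label{lem:graph}
The following hold for large $n$.
\begin{enumerate}[label=(\alph*)]
\item If $|N|\leq n/2$, then $L_N\geq(\gamma/2)I$ and $\|P_N\|\leq\rho$. In particular $e(N,N^c)\geq\gamma d|N|/2$.
\item For every $C$ there is $C'$ such that $e(S)\leq|S|+C'$ for all connected $S$ with $|S|\leq C\log n$.
\item For every $R$ there is $C_R$ such that a connected set $S$ contains at most $C_R(1+|S|/\log n)$ vertices that are not $R$-tree-like.
\end{enumerate}
\end{lemma}

\subsection{The GFF on $\Td$ and on $\cG_n$}

We use three known results. First, $\eta$ is continuous on $(-\infty,h_\star)$ \cite[Theorem 3.1]{AC1}. Second, the expected size of the $j$-th generation of $\Ch$ grows exponentially (\cite{Sz}, or \cite[Proposition 3.3]{CK}). By symmetry, this gives $\lambda>1$ and $c_1>0$ such that for every path with $j\geq1$ vertices in $\Td$,
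\begin{equation}\label{eq:treepath}
\dP(\varphi\geq h\text{ on the path})\geq c_1\Big(\frac{\lambda}{d-1}\Big)^j .
\end{equation}
Third, by the main theorem of \cite{Ce}, for every $h<h_\star$,
\begin{equation}\label{eq:cerny}
|\cC_1|/n\to\eta(h)\quad\text{and}\quad|\cC_2|/n\to0\quad\text{in probability.}
\end{equation}

The spectrum of $g$ lies in a compact subinterval of $[1/2,\infty)$, and the non-zero eigenvalues of $\Gamma$ lie in $[1/2,1/\gamma]$. Hence $\Gamma-(I-J)/2$ is a covariance matrix, and we can realize $\psi$ so that
\begin{equation}\label{eq:white}
\psi+\overline\xi=\zeta+\xi .
\end{equation}
Here $\xi$ has i.i.d.\ $\mathcal N(0,1/2)$ coordinates, and its average $\overline\xi$ tends to $0$ in probability. The field $\zeta$ is independent of $\xi$, centred Gaussian, with covariance of norm at most $1/\gamma$.

\begin{lemma}[\textbf{Gaussian estimates}]\label{lem:gauss}
Let $Z\sim\mathcal N(0,\Sigma)$ in $\dR^j$.
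\begin{enumerate}[label=(\alph*)]
\item $\dP(\|Z\|^2>s)\leq2^{j/2}\exp(-s/(4\|\Sigma\|))$ for all $s>0$.
\item Suppose that $\Sigma\geq I/3$, $\|\Sigma'-\Sigma\|\leq a\leq1/6$ and $\|\mu\|\leq a$. Then the ratio of the densities of $\mathcal N(\mu,\Sigma')$ and $\mathcal N(0,\Sigma)$ at $u$ lies between $e^{-20a(j+\|u\|^2)}$ and $e^{20a(j+\|u\|^2)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\textbf{Local approximation}]\label{lem:local}
\hfill
\begin{enumerate}[label=(\alph*)]
\item For every $a>0$ there is $R_1(a)$ such that the following holds for every $R$ and large $n$. If $y$ is $(R+R_1)$-tree-like and $U=B(y,R)$ is identified with a ball of $\Td$, then $\|\Gamma_U-g_U\|\leq a$.
\item Let $V_n'\subseteq V_n$ consist of $R_n$-tree-like vertices, with $R_n\to\infty$ and $|V'_n|\to\infty$. Consider an event depending on a level-set in a ball of fixed radius. The proportion of the vertices of $V'_n$ around which it occurs converges in probability to its probability on $\Td$.
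\item Rooted at a uniform vertex, $\cC_1$ converges locally in probability to $\Ch$ conditioned to be infinite.
\end{enumerate}
\end{lemma}

\section{Exploration of the field around a vertex}\label{sec:explo}

\begin{proposition}\label{prop:main}
There exist $\eps,\delta,c_0,k_0>0$ such that for large $n$, all $x\in V_n$ and all $k_0\leq k\leq\delta n$,
\begin{equation}\label{eq:main}
\dP\big(\exists\,T\subseteq\Eh\text{ connected}:\ x\in T,\ |T|=k,\ |\partial T\cap\Eh|\leq\eps k\big)\leq e^{-c_0k}.
\end{equation}
\end{proposition}

The constants of the proof are chosen in the order $M$, $a$, $(D,t_0)$, $r_0$, $R$, $\eps$, $\delta$, $k_0$. None of those preceding $\delta$ depends on $\delta$.

\subsection{Reduction to a massive field}\label{sub:massive}

Fix $x$ and $k$. A \textbf{pattern} is a pair $(T,B)$, where $T\ni x$ is connected, $|T|=k$, $B\subseteq\partial T$ and $|B|\leq\eps k$. Note that $k\leq|\overline T|\leq(d+1)k$. There are at most $(ed)^k2^{dk}$ patterns. Define
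\[
\cE(T,B):=\{u\in\dR^{V_n}:\ u\geq h\text{ on }T,\ \ u<h\text{ on }\partial T\setminus B,\ \ \|u_{\overline T}\|^2\leq Mk\}.
\]
By Lemma~\ref{lem:gauss}(a) and a union bound, we can fix $M$ such that the left side of \eqref{eq:main} is at most $e^{-k}+\sum_{(T,B)}\dP(\psi\in\cE(T,B))$.

Let $\kappa:=\sqrt\delta$, and let $\phi$ be the centred Gaussian field on $V_n$ with covariance $G:=(L+\kappa I)^{-1}$. We have
\begin{equation}\label{eq:Gperp}
G=G^\perp+J/\kappa,\qquad\|G^\perp\|\leq1/\gamma,\qquad\|G^\perp-\Gamma\|\leq\kappa/\gamma^2 .
\end{equation}
As $\|J_U\|=|U|/n$, it follows that
\begin{equation}\label{eq:GGamma}
\|G_U-\Gamma_U\|\leq(\gamma^{-2}+d+1)\sqrt\delta\qquad\text{whenever }|U|\leq(d+1)\delta n .
\end{equation}
Also $G\geq I/3$. By Lemma~\ref{lem:gauss}(b), for small $\delta$ and a constant $C_1$ independent of $\delta$,
\begin{equation}\label{eq:reduction}
\text{the left side of \eqref{eq:main} is at most}\quad e^{-k}+e^{C_1\sqrt\delta\,k}\sum_{(T,B)}\dP(\phi\in\cE(T,B)).
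\end{equation}

Unlike $\psi$, the field $\phi$ has a Markov property. Let $K\subseteq V_n$, and kill the SRW with probability $\kappa/(1+\kappa)$ at each step. Let $H(z,w)$ be the probability that the killed walk from $z\notin K$ first enters $K$ at $w$. Given $\phi_K=u$, the field off $K$ is Gaussian, with mean and covariance
\[
\mu(z)=\sum_{w\in K}H(z,w)u_w,\qquad G^K(z,z')=G(z,z')-\sum_{w\in K}H(z,w)G(w,z').
\]
The matrix $G^K$ is the inverse of $(L+\kappa I)_{K^c}$. Its entries are non-negative, its diagonal entries are at least $1/2$, and $G-G^K$ is positive semidefinite. We measure the influence of the revealed values by
\[
A_{K,u}(z):=\sum_{w\in K}G(z,w)(1+|u_w|).
\]
This quantity can only increase when more values are revealed. Since $H(z,w)\leq1$ and $G(z,w)\geq H(z,w)G(w,w)\geq H(z,w)/2$, we have
\begin{equation}\label{eq:influence}
|\mu(z)|\leq2A_{K,u}(z),\qquad G(z,z)-G^K(z,z)\leq A_{K,u}(z).
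\end{equation}

\subsection{Paths away from the revealed set}

Given $a,D,t_0$, say that a geodesic $(y_0,\dots,y_r)$ with $r\geq t_0$ is \textbf{quiet} for $(K,u)$ if
\begin{equation}\label{eq:quiet}
\sum_{i=0}^rA_{K,u}(y_i)\leq D\qquad\text{and}\qquad\sum_{i=t_0}^rA_{K,u}(y_i)\leq a .
\end{equation}
We write $R':=R+R_1(a/2)$, with $R_1$ from Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:path}
There exists $a>0$ such that for all $D,t_0$ there is $c_2>0$ with the following property. Let $R\geq t_0$, and let $\delta$ be small and $n$ large, depending on $R$. Let $(y_0,\dots,y_r)$ be a geodesic with $t_0\leq r\leq R$ that avoids $K$, is quiet for $(K,u)$, and starts at an $R'$-tree-like vertex. Then
\[
\dP\big(\phi(y_i)\geq h\text{ for }0\leq i\leq r\ \big|\ \phi_K=u\big)\geq c_2\Big(\frac{\lambda^{2/3}}{d-1}\Big)^r .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauss}(a), there is $M_1$ such that $\dP(\|\varphi_U\|^2>M_1j)\leq(c_1/2)(d-1)^{-j}$ for every set $U$ of $j\geq1$ vertices of $\Td$. Choose $a\leq1/12$ such that $e^{-40a(1+M_1)}\geq\lambda^{-1/3}$.

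Let $U:=\{y_{t_0},\dots,y_r\}$ and $j:=|U|$. By \eqref{eq:influence} and \eqref{eq:quiet}, we have $\|\mu_U\|\leq2a$, and the positive semidefinite matrix $G_U-G^K_U$ has trace at most $a$. Moreover $\|G_U-g_U\|\leq a$, by \eqref{eq:GGamma} and Lemma~\ref{lem:local}(a). So $\|G^K_U-g_U\|\leq2a$. Lemma~\ref{lem:gauss}(b) and \eqref{eq:treepath} give
\[
\dP(\phi\geq h\text{ on }U\mid\phi_K=u)\geq e^{-40a(1+M_1)j}\,\dP(\varphi\geq h\text{ on }U,\ \|\varphi_U\|^2\leq M_1j)\geq\frac{c_1}2\Big(\frac{\lambda^{2/3}}{d-1}\Big)^j .
\]
For $i<t_0$, the variable $\phi(y_i)$ has conditional mean at least $-2D$ and conditional variance at least $1/2$. It therefore exceeds $h$ with conditional probability at least some $p(D,h)>0$. A Gaussian vector with non-negative covariances is positively associated \cite{Pi}, so these lower bounds can be multiplied.
\end{proof}

\subsection{Exposed vertices}

Let $T$ be connected with $|T|=k$, and let $u\in\dR^{\overline T}$ satisfy $\|u\|^2\leq Mk$. Call a geodesic $(y_0,\dots,y_r)$ \textbf{clear} if:
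\begin{itemize}
\item $y_0\in\partial T$ is $R'$-tree-like, and $r_0\leq r\leq R$;
\item $y_1,\dots,y_r\notin\overline T$;
\item it is quiet for $(\overline T,u)$.
\end{itemize}
Call $y\in\partial T$ \textbf{exposed} if the sum of $(d-1)^{-r}$ over all clear geodesics starting at $y$, $r$ being the length, is at least $\gamma/(8(d+1))$.

\begin{lemma}\label{lem:exposed}
There exist $D$ and $t_0$ such that for every $r_0\geq t_0$ there is $R\geq r_0$ with the following property. If $\delta$ is small, $k_0$ and $n$ are large, and $k_0\leq k\leq\delta n$, then at least $\gamma k/8$ vertices are exposed, for every $T$ and $u$ as above.
\end{lemma}

\begin{proof}
Write $K:=\overline T$, $A:=A_{K,u}$ and $N:=B(K,R)$. For small $\delta$ we have $|N|\leq n/2$. We consider the measure $\bP_K:=\sum_{y\in K}\bP_y$ on SRW trajectories.

Let $v(z)$ be the probability that the SRW from $z$ hits $K$ before leaving $N$. Then $\langle v,Lv\rangle$ is the $\bP_K$-measure of the walks that leave $N$ before returning to $K$. By Lemma~\ref{lem:graph}(a), $\langle v,Lv\rangle\geq\gamma\|v\|^2/2\geq\gamma k/2$. Hence
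\begin{equation}\label{eq:escape}
\bP_K(X_1,\dots,X_R\notin K)\geq\gamma k/2 .
\end{equation}
Only starting points in $\partial T$ contribute to this event.

Let $f:=(1+|u|)\one_K$, so that $A=Gf$ and $\|f\|^2\leq2(d+1+M)k$. For $t\leq R$, the walk from $K$ stays in $N$ up to time $t$, and so $\|P^t\one_K\|\leq\rho^t\sqrt{|K|}$. By \eqref{eq:Gperp},
\[
\sum_{y\in K}\bE_y[A(X_t)]=\langle P^t\one_K,Gf\rangle\leq\Big(\frac{\rho^t}\gamma+\frac{|K|}{\kappa n}\Big)\sqrt{|K|}\,\|f\|\leq C(\rho^t+\sqrt\delta)k,
\]
where $C$ depends only on $d,\gamma,M$. Set $C':=C(1+(1-\rho)^{-1})$ and $D:=16C'/\gamma$, and choose $t_0$ with $C'\rho^{t_0}\leq a\gamma/16$. If $(R+1)\sqrt\delta\leq\rho^{t_0}$, Markov's inequality gives
\[
\bP_K\Big(\sum_{t=0}^RA(X_t)>D\Big)\leq\frac{\gamma k}{16},\qquad\bP_K\Big(\sum_{t=t_0}^RA(X_t)>a\Big)\leq\frac{\gamma k}{16}.
\]
Choose $R\geq r_0$ such that the SRW on $\Td$ is at distance less than $r_0$ from its starting point at time $R$ with probability at most $\gamma/(16(d+1))$. By Lemma~\ref{lem:graph}(c), if $k_0$ and $n$ are large, at most $\gamma k/16$ vertices of $K$ are not $R'$-tree-like.

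Call a trajectory $(X_0,\dots,X_R)$ good if it belongs to the event in \eqref{eq:escape}, satisfies both bounds on the sums of $A$, starts at an $R'$-tree-like vertex, and has $\dist(X_0,X_R)\geq r_0$. We have shown that good trajectories have $\bP_K$-measure at least $\gamma k/4$. Since $|K|\leq(d+1)k$, at least $\gamma k/8$ vertices $y\in\partial T$ satisfy $\bP_y(\text{good})\geq\gamma/(8(d+1))$.

A good trajectory stays in a tree. It thus visits every vertex of the geodesic from $X_0$ to $X_R$, and visits the $i$-th one at a time $t\geq i$. So this geodesic is clear. By symmetry, a given vertex at distance $r$ from $y$ equals $X_R$ with probability at most $(d-1)^{-r}$. These $\gamma k/8$ vertices are therefore exposed.
\end{proof}

\subsection{The exploration}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $a,D,t_0,c_2$ from the two lemmas. Define $\theta\in(0,1)$ by $1-\theta=\lambda^{-1/3}$. Choose $r_0\geq t_0$ such that
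\begin{equation}\label{eq:r0}
c_2\lambda^{r_0/3}\frac{\gamma}{8(d+1)}\geq\frac{64}{\theta\gamma},
\end{equation}
and take $R$ from Lemma~\ref{lem:exposed}. Let $\ell:=d^{R+1}$. \textbf{Mark} each vertex with probability $\theta$, independently of the others and of $\phi$. A \textbf{script} is a set $I\subseteq\{1,\dots,(d+1)k\}$ with $|I|\leq\eps k$.

\medskip
\noindent\textbf{The exploration with script $I$.} Vertices are examined one at a time, and ties are broken by a fixed order on $V_n$. When the $i$-th vertex $z$ is examined, we reveal $\phi(z)$. We \textbf{accept} $z$ if $\phi(z)\geq h$ and $i\notin I$. In that case, the neighbours of $z$ that were not yet seen become \textbf{seen}, and their marks are revealed. The unmarked ones join a first-in first-out queue, and the marked ones join a waiting list.

A \textbf{phase} starts by examining a waiting vertex, and continues by examining the vertices of the queue until it is empty. Initially, $x$ is the only seen vertex, and it is waiting. The exploration ends when no vertex is waiting at the end of a phase.

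Let $\cF_i$ be the information revealed before phase $i$. Let $\Delta_i\in[0,\ell]$ be the number of vertices accepted during the first $\ell$ examinations of that phase, with $\Delta_i=0$ if the exploration is over. By Azuma's inequality, the event
\[
\mathcal D_I:=\Big\{\sum_{i=1}^{(d+1)k}\big(\Delta_i-\dE[\Delta_i\mid\cF_i]\big)\leq-k\Big\}
\]
has probability at most $e^{-c_3k}$, where $c_3:=1/(2(d+1)\ell^2)$.

\medskip
\noindent\textbf{From patterns to scripts.} Fix a pattern $(T,B)$. Given the marks, consider the exploration in which exactly the vertices of $T$ are accepted. It examines the vertices of $\overline T$ in some order. Let $I(T,B)$ be the set of positions of $B$ in this order. If $\phi\in\cE(T,B)$, then by induction the exploration with script $I(T,B)$ accepts exactly $T$. Given the marks, $B$ is determined by $T$ and $I(T,B)$. Hence distinct patterns with the same script correspond to disjoint events.

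Let $\cE'(T,B)$ be the event that $\phi\in\cE(T,B)$ and that at least $\theta\gamma k/16$ of the vertices exposed for $(T,\phi_{\overline T})$ are marked. The marks are independent of $\phi$. So by Lemma~\ref{lem:exposed} and Chebyshev's inequality, if $k_0$ is large,
\[
\dP(\phi\in\cE(T,B))\leq2\,\dP(\cE'(T,B)).
\]
We claim that if $\eps\leq\theta\gamma/(32\ell)$, then
\begin{equation}\label{eq:claim}
\text{on $\cE'(T,B)$, the event $\mathcal D_{I(T,B)}$ occurs.}
\end{equation}

\medskip
\noindent\textbf{Proof of \eqref{eq:claim}.} On $\cE'(T,B)$, there are at most $(d+1)k$ phases and $\sum_i\Delta_i\leq k$. Every marked vertex of $\partial T$ starts a phase. Call a phase disturbed if one of the $\ell$ positions starting with its first examination belongs to the script. At most $\eps k\ell\leq\theta\gamma k/32$ phases are disturbed. So at least $\theta\gamma k/32$ undisturbed phases start at an exposed vertex.

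Let phase $i$ be one of them, and let $y$ be its first vertex. Let $K\subseteq\overline T\setminus\{y\}$ be the set examined before this phase. Each clear geodesic $(y=y_0,\dots,y_r)$ then has the following properties, which are determined by $\cF_i$:
\begin{itemize}
\item $y_0$ is $R'$-tree-like and unexamined, $r_0\leq r\leq R$, and $y_1,\dots,y_r$ are unseen;
\item it is quiet for $(K,\phi_K)$, because $A_{K,\phi_K}\leq A_{\overline T,\phi_{\overline T}}$.
\end{itemize}
Given $\cF_i$, the field is conditioned only on its values on $K$, and the marks of unseen vertices are still independent. Take any geodesic from $y$ with the two properties above. By Lemma~\ref{lem:path}, with conditional probability at least
\[
c_2(1-\theta)^r\Big(\frac{\lambda^{2/3}}{d-1}\Big)^r\geq c_2\lambda^{r_0/3}(d-1)^{-r},
\]
we have $\phi\geq h$ along it and none of $y_1,\dots,y_r$ is marked. The phase is breadth-first and undisturbed, so in that case $y_r$ is accepted within its first $\ell$ examinations. Distinct geodesics have distinct endpoints, as $y$ is $R$-tree-like. Since $y$ is exposed, \eqref{eq:r0} yields $\dE[\Delta_i\mid\cF_i]\geq64/(\theta\gamma)$. Summing over these phases gives $\sum_i\dE[\Delta_i\mid\cF_i]\geq2k$, and \eqref{eq:claim} follows.

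\medskip
\noindent\textbf{Conclusion.} Choose $\eps$ so small that, in addition, there are at most $e^{c_3k/4}$ scripts for every $k$. By \eqref{eq:claim} and the disjointness noted above,
\[
\sum_{(T,B)}\dP(\phi\in\cE(T,B))\leq2\sum_I\dP(\mathcal D_I)\leq2e^{-3c_3k/4}.
\]
Finally, choose $\delta$ small enough for the two lemmas and such that $C_1\sqrt\delta\leq c_3/4$. Then \eqref{eq:reduction} gives \eqref{eq:main} with $c_0=c_3/4$, if $k_0$ is large.
\end{proof}

\section{Expansion of the giant component}\label{sec:iso}

\begin{proposition}[\textbf{Large sets}]\label{prop:large}
For every $\delta\in(0,1)$ there exists $c>0$ such that w.h.p., $e(S,\cC_1\setminus S)\geq cn$ for all $S\subseteq\cC_1$ with $|S|\geq\delta n$ and $|\cC_1\setminus S|\geq\delta n$.
\end{proposition}

\begin{proof}
Choose $\tau>0$ with $h+3\tau<h_\star$ and $\eta(h+3\tau)>\eta(h)-\delta/4$. Let $\chi:=\zeta+\xi$, as in \eqref{eq:white}. W.h.p.\ $|\chi-\psi|\leq\tau$ everywhere, and then
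\[
E^{\geq h+3\tau}\subseteq\{\chi\geq h+2\tau\}\subseteq\{\chi\geq h+\tau\}\subseteq\Eh .
\]
Let $W$ be a largest component of $\{\chi\geq h+2\tau\}$. By \eqref{eq:cerny} at the levels $h$ and $h+3\tau$, w.h.p.\ $W\subseteq\cC_1$ and $|\cC_1\setminus W|\leq\delta n/2$.

Let $U,U'\subseteq V_n$ be disjoint sets with at least $\delta n/2$ vertices each. Suppose that a set $Z$ with $|Z|\leq\delta n/4$ separates them. Then each side contains at least $\delta n/4$ vertices, and Lemma~\ref{lem:graph}(a) applied to the smaller side gives $|Z|\geq bn$, where $b:=\gamma\delta/8$. By Menger's theorem, $U$ and $U'$ are joined by $bn$ vertex-disjoint paths. At least half of these have at most $2/b$ vertices.

By Lemma~\ref{lem:gauss}(a), there is $M'$ such that w.h.p.\ at most $bn/4$ vertices have $|\zeta|>M'$. Condition on such a $\zeta$ and on the set $\{\chi\geq h+2\tau\}$, which determines $W$. The events $\{\chi(z)\geq h+\tau\}$ are then independent. Those with $|\zeta(z)|\leq M'$ have probability at least some $p>0$. At least $bn/4$ of the short paths above avoid $\{|\zeta|>M'\}$, and each of them lies in $\{\chi\geq h+\tau\}$ with probability at least $p^{2/b}$. Hence there is $b'>0$ such that for any given $U,U'$, with conditional probability at least $1-e^{-b'n}$,
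\begin{equation}\label{eq:paths}
\text{$U$ and $U'$ are joined by $b'n$ disjoint paths in $\{\chi\geq h+\tau\}$.}
\end{equation}

As $W$ is connected, a partition $W=U\sqcup U'$ is determined, up to order, by the edges between its parts. Choose $c<b'$ so small that at most $e^{b'n/2}$ such partitions have $e(U,U')\leq cn$. W.h.p., \eqref{eq:paths} holds for all of them whose two parts have at least $\delta n/2$ vertices.

Suppose now that $S$ violates the conclusion. Then $U:=W\cap S$ and $U':=W\setminus S$ form such a partition. The paths of \eqref{eq:paths} lie in $\cC_1$, and each of them contains an edge between $S$ and $\cC_1\setminus S$. This contradicts $c<b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\eps,\delta_0,c_0$ be the constants of Proposition~\ref{prop:main}, and let $K_0:=2/c_0$. Take a union bound over $x$ and $k$. W.h.p., every connected $S\subseteq\Eh$ with $K_0\log n\leq|S|\leq\delta_0n$ has more than $\eps|S|$ neighbours in $\Eh\setminus S$. In particular no component has a size in this range, and $|\cC_2|\leq K_0\log n$ by \eqref{eq:cerny}. This also proves \eqref{eq:iso} for $|S|\leq\delta_0n$. For larger sets, apply Proposition~\ref{prop:large} with $\min(\delta,\delta_0)$.
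\end{proof}

\section{Properties of $\cC_1$}\label{sec:prop}

In this section we prove Theorem~\ref{thm:struct}. We work on the events of Theorem~\ref{thm:iso} and Proposition~\ref{prop:large}, for finitely many values of $\delta$.

\subsection{The kernel}

A spanning tree of $\cC_1$ has an edge whose removal leaves two parts with at least $(|\cC_1|-1)/d$ vertices each. At most $e(\cC_1)-|\cC_1|+2$ edges of $\cC_1$ join these parts. By Proposition~\ref{prop:large}, $e(\cC_1)-|\cC_1|$ is at least a constant times $n$. The number of edges minus the number of vertices is the same for $\cC_1$ and for $\bK$, and $\bK$ has degrees at most $d$. Hence $|\bK|\geq2\delta n$ for some constant $\delta>0$.

Let $S\subseteq\bK$ be non-empty with $|S|\leq|\bK|/2$, and let $b\geq1$ be the number of edges of $\bK$ leaving $S$. We may assume that $S$ is connected in $\bK$. Let $T\subseteq\cC_1$ consist of $S$, of the paths that correspond to edges of $\bK$ with both ends in $S$, and of the trees hanging from all these vertices. Then $T$ is connected, $e(T,\cC_1\setminus T)=b$ and $|\cC_1\setminus T|\geq\delta n$.

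If $|T|\geq K_0\log n$, then $b\geq c|T|\geq c|S|$ by \eqref{eq:iso}. Otherwise, Lemma~\ref{lem:graph}(b) applies. As $\bK$ has minimal degree at least $3$,
\[
C'\geq e(T)-|T|\geq\frac{3|S|-b}2-|S|=\frac{|S|-b}2 .
\]
So $|S|\leq b+2C'\leq(1+2C')b$. This proves (i).

\subsection{The upper bounds in (ii) and (iii)}

The bound on $|\cC_2|$ is part of Theorem~\ref{thm:iso}. A ball of $\cC_1$ of radius $\lceil K_0\log n\rceil$ has at least $K_0\log n$ vertices. By \eqref{eq:iso}, each further increase of the radius multiplies its size by at least $1+c/d$, until it contains more than half of $\cC_1$. Hence the diameter is $O(\log n)$.

For the mixing time, we use the theorem of Fountoulakis and Reed \cite{FR1}. For the lazy walk on a connected graph with $m$ edges, it gives
\[
\tmix\leq C\sum_{j=1}^{\lceil\log_2(2m)\rceil}\Phi(2^{-j})^{-2},
\]
where $C$ is universal. Here $\Phi(p)$ is the minimum of $e(S,S^c)/(2m\pi(S))$ over the connected sets with $p/2\leq\pi(S)\leq p$, and $\Phi(p)=1$ if there are none. If $S\subseteq\cC_1$ has $\pi(S)\leq1/2$, then $|\cC_1\setminus S|\geq(|\cC_1|-1)/d$. For connected $S$, the ratio is therefore at least $c/d$ when $|S|\geq K_0\log n$. It is always at least $1/(d|S|)$. The large scales contribute $O(\log n)$ to the sum. The small scales contribute a geometric series whose sum is $O(\log^2n)$. Thus $\tmix(\cC_1)=O(\log^2n)$.

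\subsection{The lower bounds in (ii) and (iii)}

\begin{lemma}\label{lem:dangling}
There exists $c>0$ such that w.h.p., with $\ell:=\lfloor c\log n\rfloor$, the following two properties hold. The graph $\cC_1$ contains a path $x_1,\dots,x_\ell$ in which $x_\ell$ has degree $1$ and the other vertices have degree $2$. Some component of $\Eh$ has exactly $\ell-1$ vertices.
\end{lemma}

\begin{proof}
Let $N:=\lfloor\sqrt n\rfloor$ and $s:=\lfloor\log n/(4\log d)\rfloor$. By Lemma~\ref{lem:graph}(c), there is $R_n\to\infty$ such that all but $o(n)$ vertices are $R_n$-tree-like. Among them, pick greedily $v_1,\dots,v_N$ at mutual distance at least $s$. Take $c$ so small that $\ell+1\leq s/4$. For each $i$, fix a geodesic $(v_i,x_1^i,\dots,x_\ell^i)$. Let $W_i$ consist of $x_1^i,\dots,x^i_\ell$ and of their neighbours other than $v_i$. Let $W:=\bigcup_iW_i$. The sets $W_i$ are connected, have at most $d\ell$ vertices, and are at mutual distance at least $s/2$.

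Fix $\tau\in(0,1)$ with $h':=h+2\tau<h_\star$. Let $T_i$ be the component of $v_i$ in $E^{\geq h'}\setminus W$. We first show that many of the $T_i$ are large.

Suppose that $1\leq|T_i|\leq K_0\log n$. If $T_i$ is adjacent to $q\geq2$ of the sets $W_j$, it contains $q$ disjoint paths with at least $s/5$ vertices, so $q$ is bounded. Lemma~\ref{lem:graph}(b), applied to the union of $T_i$ and these $q$ sets, shows that $e(T_i,W)$ is bounded by a constant independent of $c$. All the vertices of $\partial T_i\cap E^{\geq h'}$ lie in $W$. By Proposition~\ref{prop:main} at level $h'$, there is thus $c'>0$ such that for every large fixed $k$,
\[
\dP(k\leq|T_i|\leq K_0\log n)\leq e^{-c'k}.
\]
Let $q_0>0$ be the probability that $\circ$ is connected to infinity in $\{\varphi\geq h'\}$ without using a given neighbour. The branches at $v_i$ that avoid $x_1^i$ do not meet $W$ up to depth $k$. So by Lemma~\ref{lem:local}(b), w.h.p.\ $|T_i|\geq k$ for at least $q_0N/2$ indices. By Markov's inequality, and since $k$ is arbitrary, w.h.p.\ $|T_i|>K_0\log n$ for at least $q_0N/4$ indices.

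Let $\chi:=\zeta+\xi$ as in \eqref{eq:white}, and recall that $|\chi-\psi|\leq\tau$ w.h.p. Call $i$ anchored if $v_i$ lies in a component of $\{\chi\geq h+\tau\}\setminus W$ with more than $K_0\log n$ vertices. W.h.p.\ at least $q_0N/4$ indices are anchored, and $v_i\in\cC_1$ for all of them by Theorem~\ref{thm:iso}. By Lemma~\ref{lem:gauss}(a), there is $M'$ independent of $c$ such that w.h.p., at least $q_0N/8$ anchored indices have $\|\zeta_{W_i}\|^2\leq M'\ell$.

Condition on $\zeta$ and on $\xi$ outside $W$. This determines these indices. For each of them, prescribe $\chi\geq h+1$ on $x_1^i,\dots,x_\ell^i$ and $\chi\leq h-1$ on the rest of $W_i$. The conditional probability of this event is at least
\[
\prod_{z\in W_i}e^{-C(1+\zeta(z)^2)}\geq e^{-C(d+M')\ell}\geq n^{-1/4},
\]
if $c$ is small. These events are conditionally independent, so w.h.p.\ one of them occurs. This gives the path. Prescribing $\chi(x_1^i)\leq h-1$ instead gives the component.
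\end{proof}

Lemma~\ref{lem:dangling} gives the lower bounds in (ii). Consider the function equal to $i$ at $x_i$ and to $0$ elsewhere on $\cC_1$. Its Dirichlet form is of order $\ell/n$ and its variance is of order $\ell^3/n$. So $\trel(\cC_1)$ is at least a constant times $\log^2n$. Since $(\trel-1)\log2\leq\tmix$ \cite[Theorem 12.5]{LP}, the proof of Theorem~\ref{thm:struct} is complete. \qed

\section{Cutoff}\label{sec:cutoff}

Until Section~\ref{sub:gffcutoff}, we assume \ref{A}--\ref{C} and write $m=m_n$. On $H_n$, the lazy walk $(X_t)$ starts from $\pi$. On $\cT$, it starts from $o$. By \ref{C}, the degrees are tight under $\pi$. In particular, sets of $o(m)$ vertices have $\pi$-measure $o(1)$, and $\max_v\deg(v)=o(m)$.

\subsection{The entropy of the limit}

Let $S_t:=-\log Q^t(X_0,X_t)$.

\begin{lemma}\label{lem:entropy}
On $\cT$, $S_t/t$ converges a.s.\ and in $L^1$ to a constant $\ent\in(0,\infty)$.
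\end{lemma}

\begin{proof}
We use two facts from \cite[Section 4]{AL}, for a unimodular random graph of finite mean degree whose rerooting-invariant events are all trivial. First, after biasing by the degree of the root, the graph seen from the walk is stationary and ergodic. Second, if the graph is an infinite tree with mean degree greater than $2$, the walk has positive speed.

The graph $\cT$ is infinite, and $(\cT,o)$ is the degree-biased version of a unimodular graph with mean degree $\lim2m/|H_n|<\infty$. Suppose that an invariant event has probability in $(0,1)$. Approximating it by local events, we get sets $S\subseteq H_n$ with $\pi(S)$ bounded away from $0$ and $1$, and with $e(S,S^c)/m$ arbitrarily small. This contradicts \ref{B}. So the walk is ergodic. The sequence $(S_t)$ is subadditive, and $0\leq S_1\leq\log(2\deg o)$. Kingman's theorem gives the convergence to a finite constant $\ent$, as in \cite{BC}.

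By \ref{A}, no finite subgraph of $\cT$ has more edges than vertices, so $\cT$ has at most one cycle. By the mass transport principle, an infinite unimodular graph cannot have exactly one cycle. Hence $\cT$ is a tree. Take a spanning tree of $H_n$, and a vertex $v$ whose removal from this tree leaves components of $\pi$-measure at most $1/2$. Some union $S$ of these components has $1/5\leq\pi(S)\leq1/2$, and $e(S,S^c)\leq\deg(v)+m-|H_n|+1$. By \ref{B}, $m-|H_n|$ is at least a constant times $m$. The mean degree is thus greater than $2$, and the speed is positive. The Varopoulos--Carne bound \cite[Theorem 13.4]{LyP},
\[
Q^t(x,y)\leq2\sqrt{\deg(y)/\deg(x)}\;e^{-\dist(x,y)^2/(2t)},
\]
now gives $\ent>0$.
\end{proof}

\subsection{Lower bound on the mixing time}\label{sub:lower}

Let $\eps,\beta>0$. By Lemma~\ref{lem:entropy} and \ref{C}, there is $T$ such that $\dE[(S_T-\ent T)^+]\leq\eps\beta T$ on $H_n$ for large $n$. Cut $[0,t]$ into blocks of length $T$. Subadditivity and stationarity give $\dE[(S_t-\ent t)^+]\leq\eps\beta t+O(1)$. Hence $\dP(S_t>(\ent+\eps)t)\to0$ for any $t=t_n\to\infty$, since $\beta$ is arbitrary.

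So, with probability $1-o(1)$, $X_t$ lies in the set $\{y:Q^t(X_0,y)\geq e^{-(\ent+\eps)t}\}$. For $t=\lfloor(\ent+2\eps)^{-1}\log m\rfloor$, this set has $o(m)$ vertices, and thus $\pi$-measure $o(1)$. Therefore $\sum_x\pi(x)\mathsf d_x(t)\to1$.

\subsection{Entropy is produced at the full rate}

On $H_n$, define
\[
f_t(x,y):=\frac{Q^t(x,y)}{\pi(y)},\qquad Y_t:=\log f_t(X_0,X_t).
\]

\begin{proposition}\label{prop:block}
Let $\eps\in(0,\ent)$ and $\beta\in(0,1)$. For every large enough $T$ there exists $M\geq0$ such that for large $n$ and all $t\geq0$,
\[
\dP\big(Y_t\geq M,\ Y_{t+T}>Y_t-(\ent-\eps)T\big)\leq11\beta .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: local events.} By Lemma~\ref{lem:entropy}, we can choose $r\geq1$ with $\sum_{s\geq r}e^{-\ent s/2}\leq\beta$, then $N$, then any large $T$, and then $p>0$, so that each of the following events has probability at least $1-\beta$ on $\cT$, for $t=0$:
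\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $Q^s(X_t,X_{t+s})\leq e^{-\ent s/2}$ for all $r\leq s\leq T$;
\item\label{L2} $|B(X_t,2r)|\leq N$;
\item\label{L3} $Q^T(X_t,X_{t+T})\leq e^{-(\ent-\eps/2)T}$;
\item\label{L4} $\prod_{s=t}^{t+T-1}Q(X_s,X_{s+1})\geq p$.
\end{enumerate}
We also take $T$ so large that $(T+1)N^2\leq\beta e^{\eps T/2}$. By local convergence and stationarity, each of these events has probability at least $1-2\beta$ on $H_n$, for large $n$ and every $t$.

\medskip
\noindent\textbf{Step 2: arrows.} Let $\delta$ be given by \ref{A} for the value $\beta/T$ of its parameter. Fix $t$ and a vertex $x$. Let $w_x(e)$ be the expected number of crossings of the edge $e$ between times $t$ and $t+T$, under $\bP_x$. Then $\sum_ew_x(e)\leq T$. Call $e$ \textbf{heavy} if $w_x(e)>T/(\delta m)$. There are fewer than $\delta m$ heavy edges.

Say that a set of edges is orientable if it can be oriented so that each vertex has at most one outgoing arrow. Equivalently, its edges can be assigned to distinct endpoints. The orientable sets are therefore the independent sets of a transversal matroid. Let $V(F')$ be the set of endpoints of $F'$. By the defect form of Hall's theorem and \ref{A}, every set $F$ of heavy edges satisfies
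\begin{equation}\label{eq:rank}
|F|-\operatorname{rank}(F)=\max_{F'\subseteq F}\big(|F'|-|V(F')|\big)\leq\frac\beta T|F| .
\end{equation}
Go through the heavy edges by decreasing weight, and keep an edge if the kept edges remain orientable. Let $F_x$ be the final set. For each $u\geq0$, it contains a basis of the set of heavy edges of weight greater than $u$. Integrating \eqref{eq:rank} over $u$, we find that the heavy edges outside $F_x$ have total weight at most $(\beta/T)\sum_ew_x(e)\leq\beta$.

Choose $M\geq0$ with $pe^M/2>T/\delta$. Suppose that $X_0=x$, that $Y_t\geq M$, and that \ref{L4} holds. Then $Q^t(x,X_t)\geq e^M/(2m)$. Every edge crossed between times $t$ and $t+T$ has weight at least $pe^M/(2m)$, and is heavy. Hence, outside a further event of probability at most $\beta$,
\begin{equation}\label{eq:inF}
\text{between times $t$ and $t+T$, the walk crosses only edges of $F_{X_0}$.}
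\end{equation}

\medskip
\noindent\textbf{Step 3: locating $X_t$.} Fix an orientation of each $F_x$. Let $\sigma_x(v)$ be the head of the arrow leaving $v$, with $\sigma_x(v)=v$ if there is none. Write $\sigma=\sigma_{X_0}$. On the event \eqref{eq:inF}, erase the backtracking steps of the trajectory from $X_t$ to $X_{t+T}$. In the remaining path, a step against an arrow cannot be followed by a step along an arrow, since the only available arrow leads back. Hence
\[
\sigma^i(X_t)=\sigma^j(X_{t+T})\quad\text{for some }0\leq i,j\leq T,
\]
and the walk visits $\sigma(X_t),\dots,\sigma^i(X_t)$ between times $t$ and $t+T$.

Let $v$ be the first vertex of the sequence $(\sigma^l(X_t))_{l\geq0}$ at distance $r$ from $X_t$, if there is one. It is a function of $(X_0,X_t)$. By the Markov property, the probability that \ref{L1} holds and that the walk visits $v$ between times $t$ and $t+T$ is at most $\sum_{s\geq r}e^{-\ent s/2}\leq\beta$. Outside this event, and on \ref{L1} and \eqref{eq:inF}, we have $\dist(X_t,\sigma^i(X_t))<r$.

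Let $\Lambda(x,z)$ be the union of those balls $B(\sigma_x^j(z),r)$, $0\leq j\leq T$, that have at most $N$ vertices. Then $|\Lambda(x,z)|\leq(T+1)N$. If \ref{L2} also holds, we have shown that
\begin{equation}\label{eq:list}
X_t\in\Lambda(X_0,X_{t+T}).
\end{equation}

\medskip
\noindent\textbf{Step 4: Bayes' formula.} The conditional law of $X_t$ given $(X_0,X_{t+T})$ assigns to the actual value of $X_t$ the mass
\[
q:=\frac{Q^t(X_0,X_t)\,Q^T(X_t,X_{t+T})}{Q^{t+T}(X_0,X_{t+T})}.
\]
So the probability that \eqref{eq:list} holds and $q<\beta/((T+1)N)$ is at most $\beta$. On \ref{L2} we have $\pi(X_t)/\pi(X_{t+T})\leq N$. We have excluded events of total probability at most $11\beta$. Outside them, if $Y_t\geq M$, then by \ref{L3},
\begin{align*}
Y_{t+T}-Y_t&=\log Q^T(X_t,X_{t+T})-\log q+\log\frac{\pi(X_t)}{\pi(X_{t+T})}\\
&\leq-(\ent-\eps/2)T+\log\frac{(T+1)N^2}\beta\leq-(\ent-\eps)T .\qedhere
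\end{align*}
\end{proof}

\subsection{Upper bound on the mixing time}\label{sub:upper}

Fix $0<\eps<\min(1,\ent)$. Let $\beta,T,M$ be as in Proposition~\ref{prop:block}, with $e^{-T}\leq\beta$, and set $b:=(\ent-\eps)T$. We first find a time at which $f_t(X_0,X_t)$ is bounded with probability close to $1$. We then use \ref{B}.

\medskip
\noindent\textbf{Step 1: the density becomes bounded.} Let $\omega_k:=Y_{(k+1)T}-Y_{kT}$. Since $\pi$ is invariant,
\[
\dE[e^{\omega_k}]\leq\sum_{x,y,z}\pi(x)\pi(y)Q^T(y,z)f_{(k+1)T}(x,z)=1 ,
\]
and so $\dE[(\omega_k-T)^+]\leq e^{-T}$. Define
\[
Z_k:=(Y_{kT}-M-T)^+,\qquad\epsilon_k:=(\omega_k-T)^++(T+b)\one_{\{Y_{kT}\geq M,\ \omega_k>-b\}} .
\]
Distinguishing the cases $Y_{kT}<M$, $\omega_k\leq-b$, and the remaining one, we get
\begin{equation}\label{eq:rec}
Z_{k+1}\leq(Z_k-b)^++\epsilon_k .
\end{equation}
By Proposition~\ref{prop:block}, $\dE[\epsilon_k]\leq12(1+\ent)\beta T$.

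Let $k_1:=\lceil b^{-1}\log(2m)\rceil$ and $k_2:=\lfloor(1+\eps)k_1\rfloor$. As $Z_0\leq\log(2m)$, iterating \eqref{eq:rec} gives $Z_{k_1}\leq\sum_{k<k_1}\epsilon_k$. Also, \eqref{eq:rec} can be written as $\min(Z_k,b)\leq Z_k-Z_{k+1}+\epsilon_k$. Summing over $k_1\leq k<k_2$ yields
\[
b\sum_{k=k_1}^{k_2-1}\dP(Z_k\geq b)\leq\sum_{k<k_2}\dE[\epsilon_k].
\]
For large $n$ we have $k_2\leq2k_1$ and $k_2-k_1\geq\eps k_1/2$. So there is a deterministic time $t=kT$, with $k_1\leq k<k_2$, such that
\begin{equation}\label{eq:bounded}
\dP(f_t(X_0,X_t)\geq B)\leq\frac{48(1+\ent)\beta}{\eps(\ent-\eps)},\qquad\text{where }B:=e^{M+T+b}.
\end{equation}
The number $B$ does not depend on $n$, and $t\to\infty$.

\medskip
\noindent\textbf{Step 2: a bounded density is almost constant.} Fix $x$, and let $f:=f_t(x,\cdot)$ and $\bar f:=\min(f,B)$. Norms are taken in $L^1(\pi)$, and the estimates below are uniform in $x$. By reversibility, $Qf=f_{t+1}(x,\cdot)$. Since the walk is lazy, $\|Qf-f\|_1$ is at most twice the total variation distance between the laws $\mathrm{Bin}(t,1/2)$ and $\mathrm{Bin}(t+1,1/2)$, which is $o(1)$.

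By concavity, $Q\bar f\leq\min(Qf,B)\leq\bar f+|Qf-f|$. As $Q\bar f-\bar f$ has mean zero, $\|Q\bar f-\bar f\|_1\leq2\|Qf-f\|_1$. The Dirichlet form of $\bar f$ is at most $B\|Q\bar f-\bar f\|_1=o(1)$. Let $S_u:=\{\bar f>u\}$. By the Cauchy--Schwarz inequality,
\[
\int_0^B\frac{e(S_u,S_u^c)}{4m}\,du=\frac12\sum_{y,z}\pi(y)Q(y,z)|\bar f(y)-\bar f(z)|=o(1).
\]
By \ref{B}, for any $\delta>0$ we have $\min(\pi(S_u),\pi(S_u^c))\leq\delta+e(S_u,S_u^c)/(cm)$. Integrating over $u$, we see that the $L^1$ distance from $\bar f$ to its median is at most $B\delta+o(1)$. As $\delta$ is arbitrary, $\|\bar f-\pi(\bar f)\|_1=o(1)$. Since $1-\pi(\bar f)=\|f-\bar f\|_1$,
\[
\mathsf d_x(t)=\tfrac12\|f-1\|_1\leq\|f-\bar f\|_1+o(1)\leq\bP_x(f_t(x,X_t)\geq B)+o(1).
\]

We average over $x$ and use \eqref{eq:bounded}. The distance $\mathsf d_x$ is non-increasing in time, and for large $n$ we have $t\leq t^*:=(1+2\eps)(\ent-\eps)^{-1}\log m$. Since $\beta$ is arbitrary, $\sum_x\pi(x)\mathsf d_x(t^*)\to0$. Together with Lemma~\ref{lem:entropy} and Section~\ref{sub:lower}, this proves Theorem~\ref{thm:criterion}. \qed

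\subsection{Proof of Theorem~\ref{thm:cutoffgff}}\label{sub:gffcutoff}

Suppose that \ref{III} holds, and let $H_n:=\cC_1$. Its degrees are at most $d$, and $m_n$ is of order $n$ by \eqref{eq:cerny}. Then \ref{A} follows from \ref{III}, \ref{B} from Proposition~\ref{prop:large}, and \ref{C} from Lemma~\ref{lem:local}(c). The limit $\cT$ is $\Ch$, conditioned to be infinite and biased by the degree of the root.

These statements hold in probability. Every subsequence thus has a further subsequence along which \ref{A}--\ref{C} hold almost surely, and Theorem~\ref{thm:criterion} applies along it. This gives the cutoff. It also gives the statement on $\Ch$, because sequences satisfying \ref{I}--\ref{III} exist and biasing by the degree does not change almost sure events. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:graph}}

(a) If $f$ is supported on $N$, then $\|Jf\|^2\leq\|f\|^2|N|/n\leq\|f\|^2/2$. So $\langle f,Lf\rangle\geq\gamma\|f\|^2/2$ by \ref{I}. The matrix $P_N$ is symmetric with non-negative entries, so its norm is its largest eigenvalue, which is at most $\rho$. The bound on $e(N,N^c)$ is the case $f=\one_N$.

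(b) Let $r:=\lfloor\alpha\log n/5\rfloor$. In the graph spanned by $S$, take a maximal set of vertices at mutual distance greater than $r$. It has at most $j:=1+3|S|/r$ elements, which is a bounded number. Its Voronoi cells, with ties broken by a fixed order, are connected and have radius at most $r$. The union of two adjacent cells lies in a ball of radius $3r+1$. By \ref{II}, a cell, or a union of two adjacent cells, spans at most as many edges as it has vertices. In particular at most two edges join any two cells. Hence $e(S)\leq|S|+j^2$.

(c) A vertex that is not $R$-tree-like is within distance $R$ of a cycle of length at most $2R+1$. By \ref{II}, such cycles are at mutual distance at least $\alpha\log n/2$ for large $n$. If $q\geq2$ of them are within distance $R$ of $S$, then $S$ contains $q$ disjoint paths with at least $\alpha\log n/7$ vertices each. So in all cases $q\leq1+7|S|/(\alpha\log n)$. Each cycle accounts for at most $(2R+1)d^{R+1}$ vertices. \qed

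\subsection{Proof of Lemma~\ref{lem:gauss}}

Part (a) is Markov's inequality for $\exp(\|Z\|^2/(4\|\Sigma\|))$, whose expectation is at most $2^{j/2}$. For (b), note that $\Sigma'\geq I/6$. Hence $\|\Sigma'^{-1}\|\leq6$, $\|\Sigma'^{-1}-\Sigma^{-1}\|\leq18a$ and $|\log\det\Sigma'-\log\det\Sigma|\leq6aj$. The logarithm of the ratio of the densities is therefore at most $3aj+9a\|u\|^2+6a\|u\|+3a^2\leq20a(j+\|u\|^2)$ in absolute value. \qed

\subsection{Proof of Lemma~\ref{lem:local}}

(a) The spectrum of the SRW operator $\widetilde P$ of $\Td$, and the spectrum of $P$ on mean-zero functions, lie in a common interval $[-1,1-\gamma']$ with $\gamma'>0$. Let $p$ be a polynomial with $|p(s)-(1-s)^{-1}|\leq a/3$ on this interval, and let $R_1$ be its degree. Then
\[
\|g-p(\widetilde P)\|\leq a/3,\qquad\|\Gamma-p(P)+p(1)J\|\leq a/3 .
\]
As $y$ is $(R+R_1)$-tree-like, $p(P)_U=p(\widetilde P)_U$. Finally, $|p(1)|\,\|J_U\|=|p(1)|\,|U|/n\leq a/3$ for large $n$.

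(b) The same argument applies to the union of two balls at distance greater than $R_1$, on which $p(P)$ is block diagonal. So the fields in the balls of fixed radius around two distant vertices of $V'_n$ converge in law to two independent copies of $\varphi$ on a ball. The events considered are continuity sets for this limit. Each vertex has boundedly many others within a fixed distance, and Chebyshev's inequality concludes.

(c) By Lemma~\ref{lem:graph}(c), part (b) applies to a set of $n-o(n)$ vertices. So the proportion of vertices in components of $\Eh$ of size at least $k$ converges in probability to $\dP(|\Ch|\geq k)$. This probability decreases to $\eta(h)$ as $k\to\infty$. The set of these vertices contains $\cC_1$, which has density $\eta(h)+o(1)$ by \eqref{eq:cerny}. Hence it differs from $\cC_1$ by an arbitrarily small density when $k$ is large. It remains to apply (b) to the intersection of a local event with the event that the component has size at least $k$, and to let $k\to\infty$. \qed

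\end{document}
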